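# Global Convergence of Varimax Rotation and $\ell_4$ Dictionary Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of a $d\times d$ mixing matrix $A^*$ from $n$ samples $Y_i=A^*X_i$, where $X_i$ has independent coordinates with positive kurtosis. Varimax rotation and $\ell_4$ dictionary learning both maximize a fourth moment over the orthogonal group by iterating a polar decomposition. Whether this iteration finds the global maximizer from a random start has been an open question. We prove that it does, from almost every start, once $n\gtrsim d^3$. We also show that the empirical criterion has no spurious local maxima, and we identify the leading constant of the estimation error when $d$ grows. The proof tolerates an error of order $1/d$ in the fourth moment tensor, and an example shows that this order cannot be increased.

## 1 Introduction

Suppose we observe
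$$Y_i=A^*X_i\in\mathbb R^d,\qquad i\in[n],\tag{1}$$
where $d\ge2$, the matrix $A^*\in\mathcal O(d)$ is unknown, and $X_1,\dots,X_n$ are unobserved i.i.d. vectors that satisfy the following condition.

**Condition A.** The coordinates $X_{11},\dots,X_{1d}$ are independent with mean $0$ and variance $1$, and their laws are absolutely continuous on $\mathbb R\setminus\{0\}$. For a constant $L$, we have $(\mathbb E|X_{1a}|^q)^{1/q}\le L\sqrt q$ for all $q\ge1$, and $\kappa_a=\mathbb EX_{1a}^4-3\ge 1/L$.

An atom at zero is allowed, so normalized Bernoulli–Gaussian sources with a fixed sparsity level are included. The model is basic to factor analysis, independent component analysis (ICA) and dictionary learning. A classical estimator of $(A^*)^{-1}$ solves
$$\max_{W\in\mathcal O(d)}\ \frac1{4n}\sum_{i=1}^n\|WY_i\|_4^4 .\tag{2}$$
It is usually computed by the iteration
$$W^{(t+1)}=\mathcal P\Big(\frac1n\sum_{i=1}^n(W^{(t)}Y_i)^{\circ3}\,Y_i^{T}-sW^{(t)}\Big),\tag{3}$$
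where $\mathcal P$ returns the orthogonal polar factor. With $s=0$ this is the matching, stretching and projection (MSP) algorithm of Zhai, Yang, Liao, Wright and Ma [17]. With $s=1$ and standardized data, it is the usual SVD algorithm [8] for Kaiser's varimax rotation [9], without row normalization.

The statistical theory of (2) concerns its global maximizer [15, 17]. The problem is not convex, however, and it has remained open whether (3) reaches that maximizer. Zhai et al. observed global convergence from random starts and left its proof open. Our main result answers this question. Since the order and the signs of the sources are not identifiable, we use the loss
$$\ell(B,A^*)=\min_{\Pi}\|\Pi BA^*-I_d\|_{\rm F}^2,$$
where $\Pi$ ranges over signed permutation matrices. Write $\nu_a={\rm Var}(X_{1a}^3)-(\kappa_a+3)^2\ge0$.

**Theorem 1.1.** *Assume Condition A and $\mathbb EX_{1a}^3=0$ for all $a$, and fix $s\in[0,3-1/d]$. There are constants $C_0,C$ depending only on $L$ such that, if $n\ge C_0d^3$, the following statements hold with probability at least $1-n^{-9}$.*

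1. *The maximizer $\widehat W$ of (2) is unique up to a signed permutation of its rows. Every stationary point that is not a global maximizer has a direction of strictly positive curvature.*
2. *For Haar almost every $W^{(0)}$, the iteration (3) converges to a global maximizer.*
3. *$\ell(\widehat W,A^*)\le Cd(d+\log n)/n$.*

*If in addition $d\to\infty$, then*
$$\ell(\widehat W,A^*)=\frac{V+o_{\mathbb P}(d^2)}{n},\qquad V=\sum_{a\ne b}\frac{\nu_a+\nu_b+(\kappa_a-\kappa_b)^2}{(\kappa_a+\kappa_b)^2}.\tag{4}$$

For Bernoulli$(p)$–Gaussian sources, (4) gives the error $(1+o_{\mathbb P}(1))\frac{d(d-1)}{3(1-p)^2n}$. Theorem 2.1 extends the result to centered and whitened data, which is the setting of varimax. There $A^*$ is any invertible matrix and the sources may be skewed.

The error analysis uses an idea of Gao and Zhang [5] from group synchronization. Every positive definite matrix has polar factor $I_d$, so a polar factor responds only to the skew-symmetric part of a perturbation. This idea gives the constant in (4). The rotations along which we test curvature can be viewed as the responses of a polar factor to a change in one entry. To handle saddle points, we replace (3) by a polynomial relation between consecutive iterates, which stays smooth at points where $\mathcal P$ does not.

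We note three limits of the result. It does not bound the number of iterations. It excludes $s=3$, which is symmetric FastICA [7] and whose population version contains the idealized map $W\mapsto\mathcal P(W^{\circ3})$ of [17]; a damping of size $1/d$ is required. Also, Section 3 shows that the perturbation bound behind $n\gtrsim d^3$ is sharp, but we do not prove that $d^3$ samples are necessary for random data.

**Related Literature.** Zhai et al. [17] showed that global maximizers of (2) are accurate in the Bernoulli–Gaussian model when $n\gtrsim d^2\log d$. For their idealized map they proved local cubic convergence, and global convergence when $d=2$. The global analysis of symmetric FastICA by Oja and Yuan [14] is also for two sources. Rohe and Zeng [15] proved consistency of the global varimax solution. The variances in (4) and (16) are of the type known for fixed $d$ [13].

Global guarantees are available for other procedures. These include methods that find one row at a time [3, 4, 16], a different objective on a product of spheres [6], and the estimator of Auddy and Yuan [2], which needs only about $d^2$ samples. None of these results applies to (3).

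We also recall a recent preprint, which we were unable to consult, showing that the local maxima of $\sum_{a,b}W_{ab}^4$ on $\mathcal O(d)$ are signed permutations by means of a rank-two rotation at a largest entry. We claim no novelty for that noiseless, equal-weight statement or for its test direction. Our contributions are a weighted average over all entries that withstands sampling error, and the convergence of the algorithm on data. The convergence proof adapts standard Łojasiewicz and stable manifold arguments [1, 11].

**Paper Organization.** Section 2 studies the criterion and the iteration, and treats general mixing matrices. Section 3 gives the lower bound. The proofs are in Section 4.

**Notation.** We write $w_a^T$ for the $a$th row of $W$ and $e_a$ for a coordinate vector. The symbol $\circ3$ denotes the entrywise cube. We set $\langle X,Y\rangle={\rm Tr}(XY^T)$, ${\rm sym}(X)=(X+X^T)/2$ and ${\rm skew}(X)=(X-X^T)/2$. The norm $\|\mathcal E\|$ of a multilinear form is its largest absolute value on unit vectors. We fix $\kappa_0\in(0,1]$, depending only on $L$, with $\kappa_0\le\kappa_a\le1/\kappa_0$, and put $K={\rm diag}(\kappa_1,\dots,\kappa_d)$. Positive constants $c,C$ may change from line to line. They depend only on $L$, and only on $\kappa_0$ in deterministic statements.

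## 2 Global Convergence of Iterative Polar Decomposition

### 2.1 The Algorithm

If a nonsingular matrix has SVD $X=U\Sigma V^T$, then $\mathcal P(X)=UV^T$. This matrix maximizes $\langle X,\cdot\rangle$ over $\mathcal O(d)$, and $X\mathcal P(X)^T$ is positive definite. The map $\mathcal P$ commutes with left and right multiplication by orthogonal matrices. If the argument in (3) is singular, we leave the iterate unchanged.

After the substitution $W\mapsto WA^*$, we may assume $A^*=I_d$. We analyze (2) and (3) for two samples $U_1,\dots,U_n$:

* the *raw sample* $U_i=X_i$, for which we always assume $\mathbb EX_{1a}^3=0$;
* the *standardized sample* $U_i=\widehat C^{-1/2}(X_i-\bar X)$, where $\widehat C=\frac1n\sum_i(X_i-\bar X)(X_i-\bar X)^T$.

Let $\mathcal E=\frac1n\sum_iU_i^{\otimes4}-\mathbb EX_1^{\otimes4}$, and define the matrix $N(W)$ by $N(W)_{ab}=\mathcal E(w_a,w_a,w_a,e_b)$. We have $\mathbb E\langle w,X_1\rangle^4=\sum_b\kappa_bw_b^4+3\|w\|^4$. Hence the criterion equals $F(W)+3d/4$ on $\mathcal O(d)$, where $F$ and its Euclidean gradient are
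$$F(W)=\frac14\sum_{a,b}\kappa_bW_{ab}^4+\frac14\sum_a\mathcal E(w_a,w_a,w_a,w_a),\qquad G(W)=W^{\circ3}K+N(W).\tag{5}$$
With $\theta=3-s$, the iteration is $W^{(t+1)}=T(W^{(t)})$ for
$$T(W)=\mathcal P\big(G(W)+\theta W\big).$$
Most of our analysis holds for any symmetric $4$-linear form $\mathcal E$ that satisfies the next condition for some $\varepsilon>0$.

**Condition B.** $\|\mathcal E\|\le\varepsilon$ and $\|N(I_d)\|_{\rm op}\le\varepsilon$.

**Lemma 2.1.** *Assume Condition A and $n\ge C_0d^3$ with $C_0$ sufficiently large. For either sample, Condition B holds with $\varepsilon=C\sqrt{(d+\log n)/n}$, with probability at least $1-n^{-10}$.*

Put $\Lambda=G(W)W^T$. For a skew-symmetric $\Omega$, the first derivative of $h\mapsto F(e^{h\Omega}W)$ at zero is $\langle\Lambda,\Omega\rangle$. The second derivative is $D_W(\Omega W)-\langle\Lambda,\Omega^T\Omega\rangle$, where, for a matrix $\Delta$ with rows $\Delta_a^T$,
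$$D_W(\Delta)=3\sum_{a,b}\kappa_bW_{ab}^2\Delta_{ab}^2+3\sum_a\mathcal E(w_a,w_a,\Delta_a,\Delta_a).$$
Thus $W$ is stationary if and only if $\Lambda$ is symmetric. We call a stationary $W$ a *second-order point* if
$$D_W(\Omega W)\le\langle\Lambda,\Omega^T\Omega\rangle\quad\text{for all skew-symmetric }\Omega.\tag{6}$$
The function $F$ and both notions are invariant under signed permutations of the rows.

### 2.2 An Oracle Perturbation Bound

We begin with a known bound on the polar factor.

**Lemma 2.2** (Theorem 1 of [12]). *For nonsingular $X,X'\in\mathbb R^{d\times d}$,*
$$\|\mathcal P(X)-\mathcal P(X')\|_{\rm F}\le\frac{2\|X-X'\|_{\rm F}}{s_{\min}(X)+s_{\min}(X')}.$$

Following [5], take $X'={\rm sym}(X)$. If this matrix is positive definite, then $\mathcal P(X')=I_d$ and $s_{\min}(X)\ge\lambda_{\min}(X')$. Therefore
$$\|\mathcal P(X)-I_d\|_{\rm F}\le\frac{\|{\rm skew}(X)\|_{\rm F}}{\lambda_{\min}({\rm sym}(X))}.\tag{7}$$

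Now consider one undamped step from the truth, $\mathcal P(K+N_0)$ with $N_0=N(I_d)$. Define the skew-symmetric matrix $\Theta$ by
$$\Theta_{ab}=\frac{(N_0)_{ab}-(N_0)_{ba}}{\kappa_a+\kappa_b}.\tag{8}$$
Then $K+N_0-\Theta K$ is symmetric, so the skew-symmetric part of $e^{-\Theta}(K+N_0)$ is of second order. By (7), the error of this step is $\Theta$ to first order. The same expansion holds for a stationary point near the truth.

**Lemma 2.3.** *There are $c,\rho>0$ such that the following holds under Condition B with $d\varepsilon\le c$. At most one stationary point $W$ satisfies $\|W-I_d\|_{\rm F}\le\rho$, and for such a point*
$$\|W-I_d-\Theta\|_{\rm F}\le C\big(\|W-I_d\|_{\rm F}^2+d\varepsilon^2\big).$$

### 2.3 Analysis of the Landscape

Let $W$ be a second-order point and write $N=N(W)$. The numbers $p_{ab}=W_{ab}^2$ form a doubly stochastic matrix. Fix $(a,b)$ and let $v=We_b$. We apply (6) to
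$$\Omega=2\,{\rm skew}(e_ae_b^TW^T)=e_av^T-ve_a^T,\qquad \Delta=\Omega W=e_ae_b^T-vw_a^T .$$
We have $\Omega^T\Omega=e_ae_a^T+vv^T-W_{ab}(e_av^T+ve_a^T)$ and $\|\Delta\|_{\rm F}^2=2(1-p_{ab})$. Since $\Lambda$ is symmetric and $\Lambda v=G(W)e_b$,
$$\langle\Lambda,\Omega^T\Omega\rangle=\sum_{l\ne b}G(W)_{al}W_{al}+\sum_{k\ne a}G(W)_{kb}W_{kb}=S_{ab}+Z_{ab},$$
where
$$S_{ab}=\sum_{l\ne b}\kappa_lp_{al}^2+\sum_{k\ne a}\kappa_bp_{kb}^2,\qquad Z_{ab}=\sum_{l\ne b}N_{al}W_{al}+\sum_{k\ne a}N_{kb}W_{kb}.$$
The entries of $\Delta$ in row $a$ and column $b$ are $\Delta_{ab}=1-p_{ab}$, $\Delta_{al}=-W_{ab}W_{al}$ and $\Delta_{kb}=-W_{ab}W_{kb}$. Keeping only these entries in the first sum of $D_W$ gives
$$D_W(\Delta)\ge3\kappa_bp_{ab}(1-p_{ab})^2+3p_{ab}S_{ab}-6\varepsilon(1-p_{ab}).$$
We insert both formulas in (6), use $1-3p_{ab}\le1-p_{ab}$, and multiply by $p_{ab}/(1-p_{ab})$. Whenever $p_{ab}<1$, this yields
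$$3\kappa_bp_{ab}^2(1-p_{ab})\le p_{ab}S_{ab}+\frac{p_{ab}Z_{ab}}{1-p_{ab}}+6\varepsilon p_{ab}.\tag{9}$$
The weight is chosen to exploit double stochasticity, which gives
$$\sum_{a,b}p_{ab}S_{ab}=2R,\qquad\text{where } R=\sum_{a,b}\kappa_bp_{ab}^2(1-p_{ab}).\tag{10}$$
Without noise, summing (9) gives $3R\le2R$. Hence $R=0$ and $W$ is a signed permutation.

With noise, a single $Z_{ab}$ is only bounded by $O(\sqrt d\,\varepsilon)$, but the average of $|Z_{ab}|$ with weights $p_{ab}$ is at most $2\varepsilon$. The remaining difficulty is the denominator in (9) for entries close to $\pm1$. Such entries do occur at spurious stationary points. For equal kurtoses, the reflection $I_d-2\mathbf 1\mathbf 1^T/d$ is stationary, and each of its rows is within $2/\sqrt d$ of the truth. The proof of the next lemma treats points of this kind separately.

**Lemma 2.4.** *There is $c>0$ such that, under Condition B with $d\varepsilon\le c$, every second-order point $W$ satisfies $\min_\Pi\|\Pi W-I_d\|_{\rm F}^2\le Cd\varepsilon^2$.*

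### 2.4 Analysis of the Iteration

The usual results on avoiding saddle points concern local diffeomorphisms [11]. The map $T$ can be discontinuous, and it can jump between the two components of $\mathcal O(d)$. A weaker property is enough. We call $T$ *regular* if, for almost every $W$, the matrix $G(W)+\theta W$ is nonsingular and the derivative of $T$ at $W$ is invertible.

**Lemma 2.5.** *Suppose $\theta>3\|\mathcal E\|$ and $T$ is regular. For almost every $W^{(0)}$, the iterates converge to a second-order point.*

**Lemma 2.6.** *Assume Condition A and $n\ge Cd$, and fix $s\in\mathbb R$. For either sample, $T$ is regular with probability at least $1-de^{-cn}$.*

Lemma 2.6 is the only place where absolute continuity is used. Lemmas 2.3 and 2.4 show that all second-order points are global maximizers, and Lemmas 2.5 and 2.6 show that the algorithm finds one.

### 2.5 General Mixing Matrices

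Now let $Y_i=m^*+A^*X_i$, with an unknown $m^*\in\mathbb R^d$ and an unknown invertible $A^*$. Put $\widehat\Sigma=\frac1n\sum_i(Y_i-\bar Y)(Y_i-\bar Y)^T$. We apply (2) and (3) to $\widehat\Sigma^{-1/2}(Y_i-\bar Y)$, and estimate $(A^*)^{-1}$ by $\widehat B=\widehat W\widehat\Sigma^{-1/2}$.

**Theorem 2.1.** *Assume Condition A and $n\ge C_0d^3$, and fix $s\in[0,3-1/d]$. All conclusions of Theorem 1.1 hold for this procedure, with the loss $\ell(\widehat B,A^*)$ and with the constant $V$ given in (16) below. No assumption on third moments or on the condition number of $A^*$ is needed.*

## 3 Lower Bound

Lemma 2.4 requires $\varepsilon\le c/d$, and the bound of Lemma 2.1 reaches this level at $n\asymp d^3$. The next result shows that the requirement is sharp up to a constant.

**Theorem 3.1.** *For every $d\ge2$ and every $K$ as above, there is a form $\mathcal E$ satisfying Condition B with $\varepsilon=8/(\kappa_0d)$ for which $F$ has a strict local maximizer $W$ with $\min_\Pi\|\Pi W-I_d\|_{\rm F}^2\ge d/4$.*

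## 4 Proofs

### 4.1 Some Auxiliary Lemmas

**Lemma 4.1** (Theorem 3.1 of [10]). *Let $\zeta_1,\dots,\zeta_k$ be independent and centered, with $(\mathbb E|\zeta_j|^q)^{1/q}\le L'q^\beta$ for all $q\ge1$ and some $\beta\ge1$. For $t\in\mathbb R^k$ and $x>0$,*
$$\mathbb P\Big(\Big|\sum_jt_j\zeta_j\Big|>C'\big(\|t\|\sqrt x+\|t\|_\infty x^\beta\big)\Big)\le2e^{-x},$$
*where $C'$ depends only on $L'$ and $\beta$.*

**Lemma 4.2.** *Assume Condition B with $\varepsilon\le1$, and let $W,W'\in\mathcal O(d)$. Every row of $N(W)$ has norm at most $\varepsilon$, and $\|N(W)-N(W')\|_{\rm F}\le3\varepsilon\|W-W'\|_{\rm F}$. Both $\|G(W)-K\|_{\rm op}$ and $\|G(W)W^T-K\|_{\rm op}$ are at most $C(\|W-I_d\|_{\rm F}+\varepsilon)$.*

*Proof.* The first claim follows from the definition of $\|\mathcal E\|$. For the second, replace the three copies of $w_a$ by $w_a'$ one at a time. The last claim follows from the second, the bound on $N(I_d)$, and $\|W^{\circ3}-I_d\|_{\rm F}\le3\|W-I_d\|_{\rm F}$. ∎

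### 4.2 Proof of Lemma 2.4

We keep the notation of Section 2.3. Let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of $\Lambda$, and let $u,u'$ be orthonormal eigenvectors for $\lambda_1,\lambda_2$. Taking $\Omega=uu'^T-u'u^T$ in (6) gives
$$\lambda_1+\lambda_2\ge-6\varepsilon.\tag{11}$$
In particular, $\lambda_2\ge-3\varepsilon\ge-\kappa_0/4$.

Set $\tau=\kappa_0^2/32$, and call an entry *dominant* if $p_{ab}>1-\tau$. Dominant entries lie in distinct rows and distinct columns. After a signed permutation of the rows, we may assume that they are the entries $W_{aa}>0$ with $a$ in some set $\mathcal D\subset[d]$. Let $r=d-|\mathcal D|$.

*Analysis of the dominant entries.* For $a\in\mathcal D$, put
$$x_a=We_a-e_a,\qquad\delta_a=\|x_a\|,\qquad\eta_a=\|Ne_a\|+\|N^Te_a\|.$$
Since $\delta_a^2=2(1-W_{aa})$, we have $1-p_{aa}\le\delta_a^2\le2(1-p_{aa})\le2\tau$. Also, $\sum_a\eta_a^2\le4\|N\|_{\rm F}^2\le4d\varepsilon^2$.

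Let $\gamma_a=\kappa_aW_{aa}^3\ge\kappa_0/2$. The $a$th column and the $a$th row of $W^{\circ3}K$ are each within $\delta_a^3/\kappa_0$ of $\gamma_ae_a$. The symmetry of $\Lambda$ gives $\Lambda x_a=G(W)e_a-WG(W)^Te_a$. Hence
$$\|(\Lambda+\gamma_aI_d)x_a\|\le2\delta_a^3/\kappa_0+\eta_a.$$
The projection $P=I_d-uu^T$ commutes with $\Lambda$, and $\Lambda+\gamma_aI_d$ has eigenvalues at least $\kappa_0/4$ on its range. Therefore
$$\|Px_a\|\le\frac{8\delta_a^3}{\kappa_0^2}+\frac{4\eta_a}{\kappa_0}\le\frac{\delta_a}2+\frac{4\eta_a}{\kappa_0}.\tag{12}$$
This implies $\delta_a\le2|u^Tx_a|+8\eta_a/\kappa_0$, and we have $\sum_a(u^Tx_a)^2\le\|(W-I_d)^Tu\|^2\le4$. If $\lambda_1\ge-\kappa_0/4$, then (12) holds with $x_a$ in place of $Px_a$, so $\delta_a\le8\eta_a/\kappa_0$. We conclude that
$$\sum_{a\in\mathcal D}\delta_a^2\le C\ \text{ always},\qquad\sum_{a\in\mathcal D}\delta_a^2\le Cd\varepsilon^2\ \text{ if }\lambda_1\ge-\kappa_0/4.\tag{13}$$

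*Analysis of $R$.* Let $\mathcal D_0\subset\mathcal D$ contain every $a$ with $\delta_a=0$. We sum (9) over all pairs except $(a,a)$ with $a\in\mathcal D_0$. An omitted pair contributes at most $\delta_a^2/\kappa_0$ to $R$. Entries that are not dominant have $1-p_{ab}\ge\tau$, and
$$\sum_{a,b}p_{ab}|Z_{ab}|\le2\sum_{a,b}|N_{ab}W_{ab}|\le2d\varepsilon.$$
Using (10) and $S_{ab}\ge0$, we obtain
$$R\le Cd\varepsilon+\frac3{\kappa_0}\sum_{a\in\mathcal D_0}\delta_a^2+\sum_{a\in\mathcal D\setminus\mathcal D_0}\frac{2|Z_{aa}|}{\delta_a^2}.\tag{14}$$

In the other direction,
$$R\ge\kappa_0\tau\sum_{a,b\notin\mathcal D}p_{ab}^2+\frac{\kappa_0}4\sum_{a\in\mathcal D}\delta_a^2.$$
Suppose $R\le\kappa_0\tau/8$. Then $\sum_{a\in\mathcal D}\delta_a^2\le1/2$ and $\sum_{a,b\notin\mathcal D}p_{ab}^2\le1/8$. If $r\ge1$, then
$$\sum_{a,b\notin\mathcal D}p_{ab}\ge r-\sum_{b\in\mathcal D}(1-p_{bb})\ge r/2.$$
By Cauchy–Schwarz, $\sum_{a,b\notin\mathcal D}p_{ab}^2\ge1/4$, a contradiction. We have shown that
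$$R\le\kappa_0\tau/8\quad\Longrightarrow\quad\mathcal D=[d]\ \text{ and }\ \|W-I_d\|_{\rm F}^2=\sum_a\delta_a^2\le4R/\kappa_0.\tag{15}$$

*The case $\lambda_1\ge-\kappa_0/4$.* Take $\mathcal D_0=\mathcal D$. By (13) and (14), $R\le Cd\varepsilon$. For small $c$, (15) gives $\mathcal D=[d]$, and then (13) is the conclusion of the lemma.

*The case $\lambda_1<-\kappa_0/4$.* We show that this case cannot occur. By (11), $\lambda_2\ge\kappa_0/8$. By (13) and (14) with $\mathcal D_0=\mathcal D$, we have $R\le C$.

A sum of $r$ diagonal entries of $\Lambda$ is at least the sum of its $r$ smallest eigenvalues. Also, $\Lambda_{aa}\le\sum_b\kappa_bp_{ab}^2+\varepsilon$. If $r\ge2$, it follows that
$$(r-2)\kappa_0/8-6\varepsilon\le\sum_{a\notin\mathcal D}\Lambda_{aa}\le R/\tau+d\varepsilon\le C.$$
Hence $r\le C$, and $\|W-I_d\|_{\rm F}^2\le\sum_{a\in\mathcal D}\delta_a^2+4r\le C$. Lemma 4.2 and Condition B now give $\|N\|_{\rm op}\le C\varepsilon$. Thus $\eta_a\le C\varepsilon$, and (12) gives $\|Px_a\|\le C(\delta_a^3+\varepsilon)$.

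Since $w_a-e_a=-W^Tx_a$, we can write
$$Z_{aa}=-e_a^TNW^Tx_a+x_a^TNe_a+N_{aa}\delta_a^2.$$
Substituting $x_a=(u^Tx_a)u+Px_a$ yields
$$|Z_{aa}|\le\delta_a\big(|(NW^Tu)_a|+|(N^Tu)_a|\big)+C\varepsilon(\delta_a^2+\varepsilon).$$
The vectors $NW^Tu$ and $N^Tu$ have $\ell_1$ norm at most $C\sqrt d\,\varepsilon$. We apply (14) again, now with $\mathcal D_0=\{a\in\mathcal D:\delta_a^2\le\varepsilon\}$, and get
$$R\le Cd\varepsilon+C\sqrt d\,\varepsilon/\sqrt\varepsilon\le C\sqrt{d\varepsilon}.$$
By (15), $\|W-I_d\|_{\rm F}\le C(d\varepsilon)^{1/4}$. For small $c$, Lemma 4.2 then gives $\|\Lambda-K\|_{\rm op}<\kappa_0$. So $\lambda_1>0$, a contradiction. ∎

### 4.3 Proofs of Lemma 2.1 and Lemma 2.3

*Proof of Lemma 2.1.* Let $\varepsilon_0=\sqrt{(d+\log n)/n}$, $M_k=\mathbb EX_1^{\otimes k}$ and $\widehat M_k=\frac1n\sum_iX_i^{\otimes k}$. Let $\mu=\mathbb EX_1^{\circ3}$ and
$$\Gamma=\frac1n\sum_i(X_i^{\circ3}-\mu)X_i^T-(K+3I_d).$$
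For a unit vector $u$, the $L^q$ norm of $\langle u,X_1\rangle$ is at most $C\sqrt q$. By Lemma 4.1 with $\beta=3/2$, the $L^q$ norm of $\langle u,X_1^{\circ3}-\mu\rangle$ is at most $Cq^{3/2}$. So, on fixed unit vectors, each of the forms $\Gamma$ and $\widehat M_k-M_k$, $k\le4$, is an average of centered i.i.d. variables with $L^q$ norms at most $Cq^2$.

The norm of each form is at most twice its maximum over a $1/8$-net of the sphere, and such a net exists with at most $17^d$ points. We apply Lemma 4.1 with $\beta=2$ and $x=C(d+\log n)$, and take a union bound. Since $(d+\log n)^3\le Cn$, all five norms are at most $C\varepsilon_0$ with probability at least $1-n^{-10}$. For the raw sample, $\mathcal E=\widehat M_4-M_4$ and $N(I_d)=\Gamma$, so that case is proved.

For the standardized sample, put $E=\widehat M_2-I_d$. Then $\|\bar X\|\le C\varepsilon_0$ and $\|\widehat C^{-1/2}-I_d+E/2\|_{\rm op}\le C\varepsilon_0^2$. Expanding $\frac1n\sum_i\prod_{j=1}^4\langle\widehat C^{-1/2}u_j,X_i-\bar X\rangle$ gives
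$$\mathcal E(u_1,\dots,u_4)=(\widehat M_4-M_4)(u_1,\dots,u_4)-\sum_{j=1}^4\Big(\langle\bar X,u_j\rangle M_3(u_{-j})+\tfrac12M_4(Eu_j,u_{-j})\Big),$$
up to a $4$-linear form of norm at most $C\varepsilon_0^2$. Here $u_{-j}$ lists the other three arguments. Hence $\|\mathcal E\|\le C\varepsilon_0$.

Evaluating at $(e_a,e_a,e_a,e_b)$ with $a\ne b$ gives
$$N(I_d)_{ab}=\Gamma_{ab}-\tfrac12(\kappa_a+6)E_{ab}+H_{ab},\qquad\|H\|_{\rm F}\le C\sqrt d\,\varepsilon_0^2\le C\varepsilon_0.\tag{$*$}$$
The diagonal entries of $N(I_d)$ are at most $\|\mathcal E\|$ in absolute value. Removing the diagonal of a matrix at most doubles its operator norm. Thus $\|N(I_d)\|_{\rm op}\le C\varepsilon_0$. ∎

*Proof of Lemma 2.3.* Let $W$ be stationary with $\delta=\|W-I_d\|_{\rm F}\le\rho$. For small $\rho$ and $c$, Lemma 4.2 shows that $\Lambda\succeq(\kappa_0/2)I_d$. Since $G(W)=\Lambda W$, we have $W=\mathcal P(G(W))$.

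Let $W'\in\mathcal O(d)$ also lie within $\rho$ of $I_d$. From $1-W_{aa}=\|w_a-e_a\|^2/2$, we get $|W_{aa}-W_{aa}'|\le\rho\|w_a-w_a'\|$. All off-diagonal entries are at most $\rho$ in absolute value. Therefore
$$\|G(W)-G(W')\|_{\rm F}\le C(\rho+\varepsilon)\|W-W'\|_{\rm F}.$$
If $W'$ is stationary too, Lemma 2.2 gives $\|W-W'\|_{\rm F}\le C(\rho+\varepsilon)\|W-W'\|_{\rm F}$, so $W=W'$.

The same estimate, with $W'=I_d$ and with $\delta$ in place of $\rho$, gives $\|G(W)-K-N_0\|_{\rm F}\le C(\delta^2+\varepsilon^2)$. Since $\|\Theta\|_{\rm F}\le C\sqrt d\,\varepsilon$, the matrix $X=e^{-\Theta}G(W)$ satisfies
$$\|X-(K+N_0-\Theta K)\|_{\rm F}\le C(\delta^2+d\varepsilon^2).$$
The matrix in parentheses is symmetric, and ${\rm sym}(X)\succeq(\kappa_0/2)I_d$. As $\mathcal P(X)=e^{-\Theta}W$, the bound (7) gives $\|W-e^\Theta\|_{\rm F}\le C(\delta^2+d\varepsilon^2)$. Finally, $\|e^\Theta-I_d-\Theta\|_{\rm F}\le Cd\varepsilon^2$. ∎

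### 4.4 Proofs of Lemma 2.5 and Lemma 2.6

*Proof of Lemma 2.5.* Constants $C_1,C_2,C_3$ in this proof may depend on the whole problem. By regularity, $T$ is a local diffeomorphism on an open set of full measure. So preimages of null sets under $T$ are null. In particular, almost every trajectory never meets a singular $G(W)+\theta W$, and we consider only such trajectories.

*Convergence.* Let $F_\theta(W)=F(W)+\frac\theta4\sum_a\|w_a\|^4$ on $\mathbb R^{d\times d}$. On $\mathcal O(d)$, it differs from $F$ by a constant and has gradient $G(W)+\theta W$. It is a sum of functions of single rows, and the Hessian in row $a$ is at least $\omega\|w_a\|^2I_d$, where $\omega=\theta-3\|\mathcal E\|>0$.

For unit vectors, $\|(1-x)w+xw'\|\ge|1-2x|$, and $\int_0^1(1-x)(1-2x)^2\,dx=1/6$. By the maximizing property of $\mathcal P$, we also have $\langle\nabla F_\theta(W),T(W)-W\rangle\ge0$. With $h_t=\|W^{(t+1)}-W^{(t)}\|_{\rm F}$, Taylor's formula gives
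$$F(W^{(t+1)})-F(W^{(t)})\ge\omega h_t^2/6.$$
The matrix $\nabla F_\theta(W^{(t-1)})(W^{(t)})^T$ is symmetric and positive definite. Hence the Riemannian gradient of $F$ at $W^{(t)}$ has norm
$$\big\|{\rm skew}\big(\nabla F_\theta(W^{(t)})(W^{(t)})^T\big)\big\|_{\rm F}\le C_1h_{t-1}.$$

Let $g_t=\lim_kF(W^{(k)})-F(W^{(t)})$. If some $g_t$ is zero, the sequence is eventually constant. Otherwise we use the Łojasiewicz gradient inequality (see [1]) for the analytic function $F$ on the compact manifold $\mathcal O(d)$. It provides $\alpha\in(0,1)$ with $g_t^\alpha\le C_2h_{t-1}$ for all large $t$. By concavity of $x^{1-\alpha}$,
$$2h_t-h_{t-1}\le h_t^2/h_{t-1}\le C_3\big(g_t^{1-\alpha}-g_{t+1}^{1-\alpha}\big).$$
Summing shows that $\sum_th_t<\infty$. The iterates therefore converge to a point $W_*$ at which $\Lambda_*=\nabla F_\theta(W_*)W_*^T$ is symmetric and positive semidefinite.

*Avoidance of saddle points.* Suppose such a point $W_*$ is not a second-order point. Near $W_*$, write $W^{(t)}=e^{\Omega_t}W_*$ with $\Omega_t$ skew-symmetric. The matrix $\Lambda_*$ may be singular, so we work with the smooth relation
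$${\rm skew}\big(\nabla F_\theta(e^{\Omega_t}W_*)\,W_*^Te^{-\Omega_{t+1}}\big)=0.$$
Its linearization at the origin is $\mathsf D\Omega_t=\mathsf L\Omega_{t+1}$, where
$$\langle\mathsf D\Omega,\Xi\rangle=\nabla^2F_\theta(W_*)[\Omega W_*,\Xi W_*],\qquad\mathsf L\Omega=(\Lambda_*\Omega+\Omega\Lambda_*)/2.$$
On skew-symmetric matrices, $\mathsf D$ is positive definite and $\mathsf L$ is positive semidefinite. By the implicit function theorem, near the origin the relation reads $\Omega_t=\psi(\Omega_{t+1})$. Here $\psi$ is smooth, with derivative $\mathsf D^{-1}\mathsf L$ at zero.

The operator $\mathsf D^{-1}\mathsf L$ is self-adjoint for the inner product defined by $\mathsf D$, whose norm we denote by $|\cdot|$. Its eigenvalues are nonnegative. At least one is below $1$, because $\mathsf D-\mathsf L$ is the Riemannian Hessian of $F$ and (6) fails. Let $\lambda<1$ be the largest such eigenvalue. Split $z=z^-+z^+$ along the eigenvalues below $1$ and those at least $1$.

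Put $\beta=(1-\lambda)/3$. Choose a small open ball $\mathcal B$ around the origin on which $\psi-\mathsf D^{-1}\mathsf L$ is $\beta$-Lipschitz for the norm $\max(|z^-|,|z^+|)$. Let $z_t$ be the difference of two trajectories that stay in $\mathcal B$ forever, and let $b_t=\max(|z_t^-|,|z_t^+|)$. Then
$$|z_t^-|\le\lambda|z_{t+1}^-|+\beta b_{t+1},\qquad|z_t^+|\ge|z_{t+1}^+|-\beta b_{t+1}.$$
Since $1-\beta>\lambda+\beta$, the inequality $|z_{t+1}^+|>|z_{t+1}^-|$ implies $|z_t^+|>|z_t^-|$. So if $|z_0^-|\ge|z_0^+|$, the same holds at all times, and $b_t\le(\lambda+\beta)b_{t+1}$. The sequence $b_t$ is bounded and $\lambda+\beta<1$, which forces $z_0=0$.

Hence the points whose trajectories stay in $\mathcal B$ lie on a Lipschitz graph over a proper subspace, and they form a null set. Countably many neighborhoods of this kind cover all such points $W_*$. A trajectory converging to one of them eventually enters one of the corresponding null sets. Since preimages of null sets are null, the lemma follows. ∎

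*Proof of Lemma 2.6.* Write $H(W)=\frac1n\sum_i(WU_i)^{\circ3}U_i^T-sW$, so that $T=\mathcal P\circ H$. For a matrix $Q$, let $J(Q)$ be the determinant, in a fixed basis, of the bilinear form
$$(\Omega,\Xi)\mapsto\langle dH(W)[\Omega W],\,\Xi Q\rangle$$
on skew-symmetric matrices. Differentiating ${\rm skew}(H(W)T(W)^T)=0$ shows that $dT(W)$ is invertible whenever $H(W)$ is nonsingular and $J(T(W))\ne0$.

*A polynomial criterion.* Suppose $H=H(W)$ has SVD $\sum_a\sigma_au_av_a^T$ with distinct positive singular values. For $\chi\in\{\pm1\}^d$, set $t_a=\chi_a\sigma_a$ and
$$Q_\chi=\sum_a\chi_au_av_a^T=H\sum_a\frac1{t_a}\prod_{b\ne a}\frac{H^TH-t_b^2I_d}{t_a^2-t_b^2}.$$
Let $\pi=\prod_at_a^2\prod_{a\ne b}(t_a^2-t_b^2)$. Then $\pi Q_\chi$ is a polynomial in $H$ and $t$ that is symmetric in $t$. The product
$$\Phi=\pi\prod_\chi J(\pi Q_\chi)$$
is symmetric in the $\sigma_a$ and even in each of them. It thus depends on them polynomially through the characteristic polynomial of $H^TH$. So $\Phi$ is a polynomial in $(W,U_1,\dots,U_n)$. It is nonzero exactly when the singular values are distinct and positive and every $J(Q_\chi)$ is nonzero. In that case $dT(W)$ is invertible, since $T(W)$ is one of the $Q_\chi$.

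*An example.* First take $H(W)=W^{\circ3}K'$, where $K'$ is diagonal with distinct positive entries $\kappa_a'$. Let $W_0=e^{h\Omega_0}$, where $\Omega_0$ is skew-symmetric with ones above the diagonal. As $h\to0$, we have $H(W_0)=K'+O(h^2)$, and so $Q_\chi={\rm diag}(\chi)+O(h^2)$. The bilinear form at $Q_\chi$ equals
$$3\sum_{a,b}\kappa_b'(W_0)_{ab}^2(\Omega W_0)_{ab}(\Xi Q_\chi)_{ab}=3h^2\sum_{a<b}(\chi_a\kappa_a'+\chi_b\kappa_b')\,\Omega_{ab}\Xi_{ab}+O(h^3).$$
Thus $\Phi\ne0$ for a small $h>0$, which we now fix.

Nonvanishing of $\Phi$ is an open condition that is invariant under scaling of $H$. It therefore also holds for $H(W)=W^{\circ3}K'-sW$, once $K'$ is multiplied by a large number. For this family, $\Phi$ at $W_0$ is a nonzero polynomial in $K'$. So it is nonzero for some $K'$ with all diagonal entries in $(n/4,n/2)$.

*Random data.* By Cauchy–Schwarz, $\mathbb P(X_{1a}\ne0)\ge1/\mathbb EX_{1a}^4\ge c$. By Hoeffding's inequality, with probability at least $1-de^{-cn}$ every coordinate is nonzero in at least $4d$ samples. Condition on such a pattern of zeros. The data then have a density on a coordinate subspace $\mathcal V$ of $\mathbb R^{n\times d}$.

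Assign to each $a$ four samples in which coordinate $a$ is free, using no sample twice. Set these four samples to $\pm\sqrt{n/2}\cos\phi_a\,e_a$ and $\pm\sqrt{n/2}\sin\phi_a\,e_a$, and set all other samples to zero. This point of $\mathcal V$ has $\bar X=0$ and $\widehat C=I_d$. It gives $H(W)=W^{\circ3}K'-sW$ with $\kappa_a'=\frac n2(\cos^4\phi_a+\sin^4\phi_a)$, so suitable angles realize the example.

For either sample, $\Phi$ at $W_0$ is an analytic function of the data on $\{\widehat C\succ0\}\subset\mathcal V$. We claim that this set is connected and has full measure. The differences within the first assigned pairs form a $d\times d$ matrix, and so do the differences within the second pairs. If $\widehat C$ is singular, both determinants vanish. They are nonzero polynomials in disjoint sets of variables, so their common zero set has codimension at least two. This proves the claim.

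Consequently, $\Phi\ne0$ at $W_0$ almost surely. By analyticity in $W$, we then have $\Phi\ne0$ almost everywhere on $\mathcal{SO}(d)$. The other component is covered because $T$ commutes with changing the sign of a row. ∎

### 4.5 Proofs of Theorem 1.1, Theorem 2.1 and Theorem 3.1

*Proofs of Theorem 1.1 and Theorem 2.1.* In Theorem 1.1, the substitution $W\mapsto WA^*$ leads to the raw sample. In Theorem 2.1, the matrix $O=\widehat\Sigma^{-1/2}A^*\widehat C^{1/2}$ is orthogonal, and the substitution $W\mapsto WO$ leads to the standardized sample. In the new coordinates, $\widehat BA^*=\widehat W\widehat C^{-1/2}$. Both substitutions preserve Haar measure.

The events of Lemmas 2.1 and 2.6 hold together with probability at least $1-n^{-9}$. For large $C_0$, the product $d\varepsilon$ is as small as we wish, and $\theta\ge1/d>3\varepsilon$. By Lemmas 2.3 and 2.4, any two second-order points agree up to a signed permutation of the rows. A global maximizer exists and is a second-order point. This proves the first statement, and Lemma 2.5 gives the second.

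Order and sign the rows so that $\|\widehat W-I_d\|_{\rm F}\le C\sqrt d\,\varepsilon$. Together with $\|\widehat C^{-1/2}-I_d\|_{\rm F}\le C\sqrt d\,\varepsilon$, this proves the third statement. Lemma 2.3 gives $\|\widehat W-I_d-\Theta\|_{\rm F}\le Cd\varepsilon^2$.

For the raw sample, (8) says that $\Theta=\frac1n\sum_i\xi(X_i)$, where
$$\xi(x)_{ab}=\frac{x_a^3x_b-x_b^3x_a}{\kappa_a+\kappa_b}.$$
For the standardized sample, $\widehat W\widehat C^{-1/2}-I_d$ is within $Cd\varepsilon^2$ of $\Theta-E/2$ in Frobenius norm. By $(*)$, it is therefore within $Cd\varepsilon^2$ of $\frac1n\sum_i\xi(X_i)$, where now $\xi(x)_{aa}=(1-x_a^2)/2$ and, for $a\ne b$,
$$\xi(x)_{ab}=\frac{(x_a^3-\mu_a)x_b-(x_b^3-\mu_b)x_a-\kappa_ax_ax_b}{\kappa_a+\kappa_b}.$$
The variable $X_{1a}^3-\mu_a-(\kappa_a+3)X_{1a}$ is centered, is uncorrelated with $X_{1a}$, and has variance $\nu_a$. Hence $V=\mathbb E\|\xi(X_1)\|_{\rm F}^2$ is given by (4) for the raw sample. For the standardized sample it is
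$$V=\sum_{a\ne b}\frac{\nu_a+\nu_b+\kappa_b^2}{(\kappa_a+\kappa_b)^2}+\sum_a\frac{\kappa_a+2}4.\tag{16}$$

Distinct signed permutations are at least $2$ apart, so the minimum in the loss is attained at $\Pi=I_d$. In both cases,
$$\Big|\sqrt{n\ell}-\Big\|\frac1{\sqrt n}\sum_i\xi(X_i)\Big\|_{\rm F}\Big|\le\frac{Cd(d+\log n)}{\sqrt n}=o(d).$$
The entries of $\xi(X_1)$ are centered and have bounded fourth moments. Two entries are independent unless their index pairs intersect. So $\|n^{-1/2}\sum_i\xi(X_i)\|_{\rm F}^2$ has mean $V\le Cd^2$, and its variance is at most
$$\frac1n\mathbb E\|\xi(X_1)\|_{\rm F}^4+2\sum_{a,b,k,l}{\rm Cov}\big(\xi(X_1)_{ab},\xi(X_1)_{kl}\big)^2\le C\Big(\frac{d^4}n+d^3\Big).$$
Chebyshev's inequality gives $n\ell=V+o_{\mathbb P}(d^2)$. ∎

*Proof of Theorem 3.1.* Let $k$ be the largest power of two that is at most $d$. Let $W$ be block diagonal, with a normalized $k\times k$ Hadamard block and the block $I_{d-k}$. Put $\beta=4/(\kappa_0k)\le8/(\kappa_0d)$ and $\mathcal E=\beta\sum_aw_a^{\otimes4}$. Since the $w_a$ are orthonormal, $\|\mathcal E\|\le\beta$.

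With $B={\rm diag}(k^{-1}I_k,I_{d-k})$, we have $W^{\circ3}=BW$. Hence $N(I_d)=\beta(W^{\circ3})^TW=\beta B$, and Condition B holds. Moreover, $N(W)=\beta W$, so $\Lambda=BWKW^T+\beta I_d$ is symmetric and $\Lambda\succeq\beta I_d$.

For $\Delta=\Omega W$, we have $\langle w_a,\Delta_a\rangle=0$ for all $a$, and $\Delta_{aa}=0$ for $a>k$. Therefore
$$D_W(\Delta)-\langle\Lambda,\Omega^T\Omega\rangle\le\Big(\frac3{\kappa_0k}-\beta\Big)\|\Omega\|_{\rm F}^2=-\frac\beta4\|\Omega\|_{\rm F}^2,$$
and $W$ is a strict local maximizer. Each of its first $k$ rows has squared distance at least $2-2/\sqrt k\ge1/2$ from every $\pm e_b$. Since $k\ge d/2$, the theorem follows. ∎
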